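\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\de}{\,d}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ZAS}{\mathrm{ZAS}}
\newcommand{\Reg}{\mathrm{reg}}
\newcommand{\Hk}{\mathrm{H}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Capa}{\mathrm{Cap}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Zero area singularities and harmonic spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Robbins' theorem that the ADM mass of an
asymptotically flat 3-manifold with nonnegative scalar curvature is at least
the mass of its zero area singularity. In place of inverse mean curvature flow
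we use two harmonic spinors, the maximum principle and H\"older's inequality.
The proof allows any topology and any number of singularities. We then give a
separate short proof of Robbins' theorem on the capacity of a singularity.
\end{abstract}

\section{Introduction}

Zero Area Singularities (ZAS) were introduced by Bray \cite{Bray} and studied
by Bray and Jauregui \cite{BJ}. They are modelled on the sphere $r=|m|/2$ in the
Schwarzschild metric
\begin{equation}
  g=\Bigl(1+\frac{m}{2r}\Bigr)^4\delta,\qquad m<0 .
\end{equation}
Robbins \cite[Theorem 4.8]{Robbins} proved that an asymptotically flat
3-manifold with nonnegative scalar curvature and one ZAS $p$ has ADM mass
$m\geq m_{\ZAS}(p)$. His proof rests on the weak inverse mean curvature flow of
Huisken and Ilmanen \cite{HI}, and needs the flowing surfaces to be connected.
For several singularities, Bray and Jauregui deduced the inequality from the
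Riemannian Penrose inequality, assuming a conjecture in conformal geometry (see
\cite{Kumar} for partial progress on it). Miao \cite{Miao,Miao2} used level sets
of harmonic functions to prove related bounds, under topological hypotheses.

The main result of this paper is a linear proof of $m\geq m_{\ZAS}(p)$, for any
number of singularities and without that conjecture. Outside a surface
enclosing the singularity we find two harmonic spinors, one asymptotically
constant and one decaying, which have the same length on the surface. The
square roots of their lengths are subharmonic. Comparing both with one harmonic
function gives the inequality, with its sharp constant. We quote only the
Lichnerowicz formula, Witten's expression for the mass, and linear elliptic
theory. There is no flow, no minimizing hull and no Hawking mass in the proof,
and the cases of zero and positive capacity need not be separated.

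The tools are well known. The spinor method is Witten's \cite{Witten}. It has
been used on manifolds with boundary by Herzlich \cite{Herzlich} and, together
with the capacity potential, by Raulot \cite{Raulot}, under hypotheses on the
mean curvature of the boundary that we do not make. Our boundary conditions are
the MIT bag conditions, as in \cite{HMZ}. The subharmonicity comes from the
refined Kato inequality \cite{SW,CGH}. Our two spinors are analogues of the
Szeg\H{o} and Garabedian kernels of a plane domain \cite{Garabedian}. What
appears to be new is the way they are combined in Theorem~\ref{boundary}.

\section{Definitions}

\subsection{Asymptotically Flat Manifolds}

\begin{defn}
A connected Riemannian 3-manifold is \emph{asymptotically flat} if, outside a
compact set, it consists of finitely many \emph{ends}, each diffeomorphic to
the exterior of a ball in $\mathbb R^3$, on which
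\begin{equation}
  g_{ij}-\delta_{ij}=O(r^{-\tau}),\qquad g_{ij,k}=O(r^{-\tau-1}),\qquad r=|x|,
\end{equation}
for some $\tau>1/2$. We fix one end $E$, with coordinate spheres $S_r$. Its
\emph{ADM mass} is
\begin{equation}
  m=\lim_{r\to\infty}\frac1{16\pi}\int_{S_r}(g_{ij,i}-g_{ii,j})\frac{x^j}{r}\de A .
\end{equation}
\end{defn}

This includes the definition in \cite{HI,Robbins}, where $\tau=1$ and the Ricci
curvature is also bounded below. When the scalar curvature $R$ is nonnegative
the limit exists in $(-\infty,\infty]$. In proving lower bounds for $m$ we may
assume that it is finite.

Throughout, $N$ is an asymptotically flat manifold with $R\geq0$ whose metric is
smooth up to its compact, nonempty boundary $\Sigma$. The boundary may be
disconnected. On $\Sigma$ and on coordinate spheres, $\nu$ is the unit normal
pointing toward infinity and $H=\operatorname{div}\nu$ is the mean curvature.

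We use the standard theory of harmonic functions on $N$ (see \cite{Bartnik}).
Continuous data on $\Sigma$ and a constant limit in each end determine a unique
harmonic function. In each end it has an expansion
$\mathrm{const}+a/r+o(1/r)$, which may be differentiated once.

\begin{defn}
The \emph{potential} of $\Sigma$ is the harmonic function $h$ on $N$ with $h=0$
on $\Sigma$ and $h\to1$ in $E$. In the other ends, if any, we let $h$ tend to
constants in $[0,1]$. Our mass inequalities hold for every such choice.
\end{defn}

Thus $0\leq h\leq1$, and $h=1-c/r+o(1/r)$ in $E$ with $c\geq0$.

\subsection{Zero Area Singularities and Their Mass}

We take the following definitions from \cite{BJ,Robbins}. Let $M$ be a
3-manifold with compact boundary $\Pi$, and let $g$ be a smooth metric on
$M\setminus\Pi$ that is asymptotically flat outside a collar of $\Pi$. Surfaces
$\Sigma_k$ \emph{converge} to $\Pi$ if, in the collar, they are the graphs of
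smooth positive functions on $\Pi$ that tend to zero in $C^2$.

\begin{defn}
A component of $\Pi$ is a \emph{Zero Area Singularity} if the areas of any
surfaces converging to it tend to zero. We assume that each component is a ZAS,
and write $p$ for all of them together. We call $p$ \emph{regular} if
$g=\bar\varphi^4\bar g$ near $\Pi$, where the metric $\bar g$ and the function
$\bar\varphi\geq0$ are smooth up to $\Pi$, and $\bar\varphi=0$ and
$d\bar\varphi\neq0$ on $\Pi$. In that case its \emph{regular mass} is
\begin{equation}
  m_{\Reg}(p)=-\frac14\Bigl(\frac1\pi\int_\Pi\bar\nu(\bar\varphi)^{4/3}
  \de\bar A\Bigr)^{3/2},
\end{equation}
where $\bar\nu$ and $d\bar A$ are taken with respect to $\bar g$.
\end{defn}

\begin{defn}\label{mass}
If $\Sigma_k$ converges to $\Pi$, let $h_k$ be the potential of $\Sigma_k$ on
the region $N_k$ outside it. The \emph{mass} of $p$, regular or not, is
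\begin{equation}
  m_{\ZAS}(p)=\sup_{\{\Sigma_k\}}\limsup_{k\to\infty}\,
  -\frac14\Bigl(\frac1\pi\int_{\Sigma_k}\nu(h_k)^{4/3}\de A\Bigr)^{3/2}.
\end{equation}
\end{defn}

\subsection{Spinors}

An orientable 3-manifold is spin, and we use its spinor bundle. If $N$ is not
orientable we use the spinor bundle of $TN\oplus\det TN$, which exists because
$w_2+w_1^2=0$ on every 3-manifold. Locally this is a sum of two ordinary spinor
bundles, so the formulas below are unchanged.

Let $D$ be the Dirac operator, and call $\psi$ \emph{harmonic} if $D\psi=0$. If
$\alpha$ and $\beta$ are harmonic, the 1-form $X\mapsto\ip{X\cdot\alpha}{\beta}$
is divergence free. Hence for large $r$
\begin{equation}\label{flux}
  \int_\Sigma\ip{\ii\nu\cdot\alpha}{\beta}\de A
  =\sum_{\text{ends}}\int_{S_r}\ip{\ii\nu\cdot\alpha}{\beta}\de A .
\end{equation}
On a closed surface with normal $\nu$ and orthonormal tangent frame $e_1,e_2$,
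put
\[
  B=\nabla_\nu+\nu\cdot D
   =\nu\cdot e_1\cdot\nabla_{e_1}+\nu\cdot e_2\cdot\nabla_{e_2}.
\]
This operator is tangential and formally self-adjoint. We will need three
standard facts.

First, the Lichnerowicz formula is $D^2=\nabla^*\nabla+R/4$. For compactly
supported $\xi$ it gives
\begin{equation}\label{lich}
  \int_N\Bigl(|\nabla\xi|^2+\frac R4|\xi|^2-|D\xi|^2\Bigr)\de V
  =-\Re\int_\Sigma\ip{B\xi}{\xi}\de A .
\end{equation}

Second, take a unit spinor that is constant in the orthonormal frame
$(g^{-1/2})_{ij}\partial_j$ on $E$. Cut it off to obtain a spinor $\psi_0$
supported far out in $E$. Then $\nabla\psi_0=O(r^{-\tau-1})$ is in $L^2$, and
Witten's calculation \cite{Witten,PT,Bartnik} gives
\begin{equation}\label{witten}
  \lim_{r\to\infty}\Re\int_{S_r}\ip{B\psi_0}{\psi_0}\de A=4\pi m .
\end{equation}

Third, $\gamma=\ii\nu\cdot$ is a self-adjoint involution along $\Sigma$ that
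anticommutes with the symbol of $B$. So $\gamma\xi=\xi$ and $\gamma\xi=-\xi$ are
elliptic boundary conditions for $D$, each the adjoint of the other
\cite[Section 7.2, Theorems 7.17 and 7.20]{BB}. This has two consequences. If
$\xi\in H^1_{\mathrm{loc}}$ satisfies one of the conditions and $D\xi$ is smooth
up to $\Sigma$, then so is $\xi$. If $\eta\in L^2$ is orthogonal to $D\xi$ for
all smooth compactly supported $\xi$ satisfying one of the conditions, then
$\eta$ is smooth up to $\Sigma$, is harmonic, and satisfies the other.

\section{Fundamental Results}

We begin with a maximum principle for spinors.

\begin{lemma}\label{compare}
Let $\psi$ be a harmonic spinor and $w\geq0$ a harmonic function on $N$, both
continuous up to $\Sigma$. If $|\psi|^{1/2}\leq w$ on $\Sigma$ and
$\limsup(|\psi|^{1/2}-w)\leq0$ in every end, then $|\psi|^{1/2}\leq w$ on $N$.
\end{lemma}

\begin{proof}
Put $f=|\psi|$. At a point where $f>0$, choose an orthonormal frame with
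$\nabla f$ a multiple of $e_1$. Since $D\psi=0$,
\[
  |\nabla f|^2\leq|\nabla_1\psi|^2
  =|e_2\cdot\nabla_2\psi+e_3\cdot\nabla_3\psi|^2
  \leq2|\nabla_2\psi|^2+2|\nabla_3\psi|^2 .
\]
Thus $|\nabla\psi|^2\geq\frac32|\nabla f|^2$, and the Lichnerowicz formula gives
\[
  f\Delta f+|\nabla f|^2=|\nabla\psi|^2+\tfrac R4f^2\geq\tfrac32|\nabla f|^2 .
\]
This says that $\Delta f^{1/2}\geq0$ where $f>0$. For $\epsilon>0$, the set
where $f^{1/2}>w+\epsilon$ has compact closure in the interior of $N$, and $f>0$
on that closure. By the maximum principle the set is empty.
\end{proof}

Next we construct the two spinors. No condition on $H$ is needed.

\begin{lemma}\label{pair}
There are harmonic spinors $\psi$ and $\chi$, smooth up to $\Sigma$, with
\begin{equation}
  \chi=\ii\nu\cdot\psi\quad\text{on }\Sigma,
\end{equation}
such that $\chi$ and $\xi=\psi-\psi_0$ tend to zero in every end, and
$\nabla\xi$ and $\xi/r$ are square integrable on $E$.
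\end{lemma}

\begin{proof}
Let $\mathcal H_\pm$ be the completion, in the norm $\|\nabla\xi\|_{L^2}$, of
the smooth compactly supported spinors with $\gamma\xi=\pm\xi$ on $\Sigma$. By
the Sobolev and Hardy inequalities for $|\xi|$, its elements have $\xi\in L^6(N)$
and $\xi/r\in L^2(E)$, and the restriction $\mathcal H_\pm\to L^2(\Sigma)$ is
compact. We claim that $D:\mathcal H_\pm\to L^2(N)$ is onto.

The Clifford relations give $B\gamma+\gamma B=-H\gamma$. So
$\ip{B\xi}{\xi}=-\frac12H|\xi|^2$ when $\gamma\xi=\pm\xi$, and \eqref{lich}
yields
\[
  \|\nabla\xi\|_{L^2(N)}^2\leq\|D\xi\|_{L^2(N)}^2
  +\tfrac12\max|H|\,\|\xi\|_{L^2(\Sigma)}^2 .
\]
Since the restriction is compact, $D$ has closed range. Let $\eta\in L^2$ be
orthogonal to the range. Then $\eta$ is smooth and harmonic, with
$\gamma\eta=\mp\eta$. Take $\alpha=\beta=\eta$ in \eqref{flux}. The left side is
$\mp\int_\Sigma|\eta|^2$, and the right side tends to zero along a sequence of
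radii because $\eta\in L^2$. So $\eta=0$ on $\Sigma$. Interior estimates on unit
balls show that $\eta\to0$ in every end, and Lemma~\ref{compare} with $w=0$
gives $\eta=0$. This proves the claim.

Now choose $\xi_\pm\in\mathcal H_\pm$ with $D\xi_\pm=-D\psi_0$. They are smooth
up to $\Sigma$. They tend to zero in every end by the same interior estimates,
as $\xi_\pm\in L^6$ and $D\xi_\pm\to0$. Since $\psi_0=0$ on $\Sigma$, the spinors
\[
  \psi=\psi_0+\tfrac12(\xi_++\xi_-),\qquad \chi=\tfrac12(\xi_+-\xi_-)
\]
have the required properties.
\end{proof}

As in Witten's argument, the mass can be read off from $\psi$.

\begin{lemma}\label{mean}
The Euclidean average $\mu(r)$ of $|\psi|^2$ over $S_r\subset E$ is
$1-2m/r+o(1/r)$.
\end{lemma}

\begin{proof}
Let $\Phi(r)=\int_{S_r}\nu(|\psi|^2)\de A=2\Re\int_{S_r}\ip{B\psi}{\psi}\de A$.
It is nondecreasing, since $|\psi|^2$ is subharmonic. As $B$ is self-adjoint,
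$\Phi(r)$ differs from $2\Re\int_{S_r}\ip{B\psi_0}{\psi_0}\de A$ by at most a
constant times $\int_{S_r}(|\nabla\psi_0|+|\nabla\xi|)|\xi|\de A$. This error is
integrable against $dr/r$, so it tends to zero along a sequence of radii. By
\eqref{witten}, $\Phi(r)\to8\pi m$. Comparing $g$ with the flat metric gives
\[
  \mu'(r)=\frac{\Phi(r)}{4\pi r^2}
  +O\Bigl(r^{-2-\tau}\int_{S_r}|\nabla\psi|\de A\Bigr).
\]
Integrate from $r$ to $\infty$, where $\mu\to1$. Since $\nabla\psi\in L^2(E)$,
the Cauchy--Schwarz inequality shows that the last term contributes
$O(r^{-\tau-1/2})=o(1/r)$.
\end{proof}

\section{Zero Area Singularity Results}

\subsection{Zero Area Singularities and the ADM Mass}

We first prove the inequality for a single surface.

\begin{thm}\label{boundary}
Let $N$ be asymptotically flat with nonnegative scalar curvature and smooth
compact boundary $\Sigma$, whose potential is $h=1-c/r+o(1/r)$ in $E$. Then
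\begin{equation}\label{main}
  m-2c\geq-\frac14\Bigl(\frac1\pi\int_\Sigma\nu(h)^{4/3}\de A\Bigr)^{3/2}.
\end{equation}
\end{thm}

\begin{proof}
Take $\psi$ and $\chi$ from Lemma~\ref{pair}. Let $v\geq0$ be the harmonic
function that equals $|\psi|^{1/2}=|\chi|^{1/2}$ on $\Sigma$ and tends to zero
in every end. Write $v=a/r+o(1/r)$ in $E$. Lemma~\ref{compare} gives
\begin{equation}\label{two}
  |\psi|^{1/2}\leq h+v,\qquad |\chi|^{1/2}\leq v .
\end{equation}

Raise the first inequality to the fourth power and average over $S_r$. By
Lemma~\ref{mean} we get $1-2m/r\leq1+4(a-c)/r+o(1/r)$, so
\begin{equation}\label{lower}
  m-2c\geq-2a .
\end{equation}

It remains to bound $a$. By the boundary condition, \eqref{flux}, and the second
inequality in \eqref{two},
\begin{equation}\label{L4}
  \int_\Sigma v^4\de A=\int_\Sigma\ip{\ii\nu\cdot\psi}{\chi}\de A
  \leq\lim_{r\to\infty}\sum_{\text{ends}}\int_{S_r}|\psi|\,v^2\de A=4\pi a^2 .
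\end{equation}
Here we used that $|\psi|\to1$ in $E$ and $|\psi|\to0$ in the other ends.

Let $a_j\geq0$ be the coefficient of $1/r$ in $v$, and $\lambda_j\geq0$ the
limit of $h$, in the $j$th end. Green's identity gives
\[
  \int_\Sigma v\,\nu(h)\de A=4\pi\sum_j\lambda_ja_j\geq4\pi a .
\]
(The boundary values of $v$ are only continuous, but by the maximum principle
the identity survives uniform approximation by smooth ones.) Put
$I=\int_\Sigma\nu(h)^{4/3}\de A$. H\"older's inequality and \eqref{L4} now give
\[
  4\pi a\leq\Bigl(\int_\Sigma v^4\de A\Bigr)^{1/4}I^{3/4}
  \leq(4\pi a^2)^{1/4}I^{3/4}.
\]
Hence $2a\leq2(I/4\pi)^{3/2}=\frac14(I/\pi)^{3/2}$. With \eqref{lower} this is
\eqref{main}.
\end{proof}

Outside a Euclidean ball of radius $\rho$ we have $\psi$ constant,
$v=\rho/r$, and equality at each step. The metric $h^4g$ is then Schwarzschild
with mass $-2\rho$. For one end, \eqref{main} and H\"older's inequality also give
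Miao's bound $m-2c\geq-c\,(\frac1\pi\int_\Sigma\nu(h)^2)^{1/2}$, which is proved
in \cite{Miao} for connected $\Sigma$ with $H_2(N,\Sigma)=0$.

The main theorem follows at once. Robbins' theorem is the case of connected
$\Pi$.

\begin{thm}\label{zas}
Let $(M,g)$ be an asymptotically flat 3-manifold with nonnegative scalar
curvature, whose boundary $p$ consists of one or more ZAS. Then its ADM mass
satisfies $m\geq m_{\ZAS}(p)$.
\end{thm}

\begin{proof}
Each region $N_k$ in Definition~\ref{mass} has ADM mass $m$. Since $c\geq0$,
Theorem~\ref{boundary} shows that every term of every sequence in that
definition is at most $m$.
\end{proof}

A regular ZAS has a second mass, and a barrier shows that this one is no larger.
This recovers \cite[Theorem 4.6]{Robbins}.

\begin{cor}
If in addition $p$ is regular, then $m\geq m_{\ZAS}(p)\geq m_{\Reg}(p)$.
\end{cor}

\begin{proof}
Write $s=\bar\varphi$. Fix a collar $\{s\leq\delta\}$ of $\Pi$ on which
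$ds\neq0$, and a constant $\kappa$ with
$\bar\Delta s\leq\kappa|\bar\nabla s|^2$ there. For $0<\epsilon<\delta$ let
$F_\epsilon(s)=\int_\epsilon^se^{-\kappa t}t^{-2}\de t$. Then
\[
  \Delta_gF_\epsilon(s)
  =s^{-6}e^{-\kappa s}\bigl(\bar\Delta s-\kappa|\bar\nabla s|^2\bigr)\leq0 .
\]
So the potential $h_\epsilon$ of $\{s=\epsilon\}$ is at most
$F_\epsilon(s)/F_\epsilon(\delta)$ on $\{\epsilon\leq s\leq\delta\}$. On
$\{s=\epsilon\}$ both functions vanish, $\nu=\epsilon^{-2}\bar\nu$, and
$dA=\epsilon^4d\bar A$. Since $\epsilon F_\epsilon(\delta)\to1$ as
$\epsilon\to0$, we get
$\nu(h_\epsilon)^{4/3}dA\leq(1+o(1))\,\bar\nu(s)^{4/3}d\bar A$. Now use these
surfaces in Definition~\ref{mass}.
\end{proof}

\subsection{Capacity and ZAS}

The other theorem of \cite{Robbins} concerns capacity. It is not needed above,
but it too can be proved without a flow. In this subsection $h\to1$ in every
end. The capacity and the Hawking mass of $\Sigma$ are
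\[
  \Capa(\Sigma)=\int_N|\nabla h|^2\de V=\int_\Sigma\nu(h)\de A,\qquad
  m_{\Hk}(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}
  \Bigl(1-\frac1{16\pi}\int_\Sigma H^2\de A\Bigr).
\]
Capacity is monotone under enclosure, so $\Capa(p)=\lim\Capa(\Sigma_k)$ is the
same for all $\Sigma_k$ converging to $\Pi$. The next lemma is a crude form of
the Bray--Miao inequality \cite{BM} that holds in any topology. Its proof adapts
the level set arguments of Stern \cite{Stern} and Miao \cite{Miao}.

\begin{lemma}\label{cap}
If $b=\dim H_2(N;\mathbb Z_2)$, then
$\Capa(\Sigma)^2\leq|\Sigma|\bigl(\int_\Sigma H^2\de A+4\pi b\bigr)$.
\end{lemma}

\begin{proof}
Let $t\in(0,1)$ be a regular value of $h$. By the maximum principle, no
nonempty union of components of $\{h=t\}$ bounds a compact region in the
interior of $N$. So there are at most $b$ components, and the Gauss curvature
$K$ of $\{h=t\}$ has integral at most $4\pi b$.

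Put $w=|\nabla h|$. Where $w>0$, the Bochner and Gauss formulas give Stern's
identity
\[
  2w\Delta w=|\nabla^2h|^2+(R-2K)w^2,\qquad\text{so}\qquad\Delta w\geq-Kw .
\]
Fix a regular value $s\in(0,1)$, and let $w_\epsilon=(w^2+\epsilon)^{1/2}$. The
Bochner formula gives $\Delta w_\epsilon\geq-|\Rc|\,w$ everywhere. Apply Green's
identity to $s-h$ and $w_\epsilon$ on the compact set $\{h\leq s\}$, and let
$\epsilon\to0$ using Fatou's lemma. Since $\nu(w)=-Hw$ on $\Sigma$, we obtain
\[
  \int_{\{h\leq s,\ w>0\}}(s-h)\Delta w\de V
  \leq\int_{\{h=s\}}w^2\de A+\int_\Sigma(sHw-w^2)\de A .
\]
By the coarea formula and Sard's theorem, the left side is at least
$-4\pi b\int_0^s(s-t)\de t\geq-2\pi b$. As $s\to1$ the first term on the right
tends to zero, because $\int_{\{h=s\}}w\de A=\Capa(\Sigma)$ and $w\to0$ at
infinity. Therefore $\int_\Sigma w^2\leq\int_\Sigma Hw+2\pi b$, and so
$\int_\Sigma w^2\leq\int_\Sigma H^2+4\pi b$. Finally,
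$\Capa(\Sigma)^2\leq|\Sigma|\int_\Sigma w^2$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.12]{Robbins}}]
Let $(M,g)$ be as in Theorem~\ref{zas}, with $\Capa(p)>0$. If $\Sigma_k$
converges to $\Pi$, then $m_{\Hk}(\Sigma_k)\to-\infty$.
\end{thm}

\begin{proof}
Each $N_k$ is diffeomorphic to $M$, so $b$ does not depend on $k$. By
Lemma~\ref{cap},
\[
  m_{\Hk}(\Sigma_k)\leq\sqrt{\frac{|\Sigma_k|}{16\pi}}
  \Bigl(1+\frac b4-\frac{\Capa(\Sigma_k)^2}{16\pi|\Sigma_k|}\Bigr).
\]
The right side tends to $-\infty$, since $|\Sigma_k|\to0$ and
$\Capa(\Sigma_k)\to\Capa(p)>0$.
\end{proof}

\end{document}
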